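# Exotic Dark Spinor Fields: Exact Constraints on Spacetime Geometry and Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all four-dimensional spacetimes on which a dark (ELKO) spinor field in an exotic spin structure can imitate the standard field. Torsion is allowed. A pointwise field redefinition relates the two Klein–Gordon equations exactly when the spacetime carries a spacelike unit vector or bivector that is parallel up to the sign defining the exotic structure. On globally hyperbolic spacetimes, the Higgs-portal correlators can coincide in these two cases and in exactly one more, a class of plane-fronted waves. Each case forces the curvature to have rank at most three and the cup cube of the exotic class to vanish. The latter condition is also sufficient for some torsion to hide the exotic structure. At most four spin structures can share their correlators, and four occur. Finally, a laboratory with generic holonomy detects the exotic structure, whatever the Hadamard propagators, if and only if that structure is non-trivial on its causal hull.

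## 1 Introduction

ELKO spinor fields are eigenspinors of charge conjugation with mass dimension one [2]. They propagate according to the Klein–Gordon equation and are dark matter candidates, coupled to ordinary matter through gravity and the Higgs field [2,3]. On a multiply connected spacetime they require a choice of spin structure, and the alternatives to a reference choice are called exotic [4,5].

Da Rocha, Bernardini and Hoff da Silva [1] observed that a neutral field cannot absorb this choice into an electromagnetic potential. They required the exotic ELKO to keep the standard Klein–Gordon propagator, and argued that this constrains the metric and the topology. Their explicit conditions concern connection coefficients and a phase $\theta$, for a homogeneous ansatz. They depend on the tetrad and on the choice of $\theta$, and no converse is given. Later work has restated this constraint and studied heat kernel coefficients and further effects of the exotic term [6,7]; see the review [8].

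Related questions have been studied in geometry. Morrison [9] compares the connections of inequivalent spin structures under maps of principal bundles. Moroianu and Semmelmann [10] use holonomy to find the spin structures that carry parallel spinors. The dependence of Riemannian Dirac spectra on the spin structure is treated in [11]. We have not found in this literature a necessary and sufficient condition for the problem posed in [1].

The aim of this paper is to give one, and to extend it from the field equation to the correlators through which the Higgs field sees dark spinors. Two ideas are borrowed. Light-like limits of correlators produce Wilson loops, as shown in flat-space gauge theory by Alday, Eden, Korchemsky, Maldacena and Sokatchev [12]. Wilson loops in turn encode a connection, as in the work of Giles [13]. We need a version of the first idea for arbitrary Hadamard propagators on curved spacetime, and we prove it below.

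The paper is organized as follows. Section 2 describes exotic spin structures by their holonomy. Section 3 introduces the field, its propagators and its correlators. Section 4 contains the four theorems, and Section 5 the conclusions. Three technical lemmas are proved in the Appendices.

## 2 Preliminaries: Exotic Spin Structures and Holonomy

Let $(M,g)$ be a connected, oriented and time-oriented spin four-manifold of signature $(+,-,-,-)$. Let $\nabla$ be any metric connection, and $S$ the bundle of Dirac spinors with the induced connection. Geodesics always refer to $g$.

Any other spin structure differs from the given one by a non-zero class $w\in H^1(M,\mathbb Z_2)$. Put $\alpha(\ell)=(-1)^{w(\ell)}$, and call a loop $\ell$ *odd* if $\alpha(\ell)=-1$. If $L$ is the flat real line bundle with holonomy $\alpha$, the exotic spinor bundle with its connection is
$$\mathring S=S\otimes L .$$
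The phase $\xi=e^{i\theta}$ used in [1] exists only when $w$ is the reduction of an integral class. We do not assume this.

Write $\Pi_c$ and $\mathring\Pi_c$ for parallel transport in $S$ and $\mathring S$ along a path $c$. A loop $\ell$ at a base point has Lorentz holonomy $\Lambda(\ell)$ and Weyl holonomy $\rho(\ell)\in{\rm SL}(2,\mathbb C)$, with
$$\Pi_\ell=\rho(\ell)\oplus\overline{\rho(\ell)},\qquad \mathring\Pi_\ell=\alpha(\ell)\,\Pi_\ell .$$
If $\rho(\ell)$ has eigenvalues $z^{\pm1}$, with $z=re^{i\phi}$, then $\Lambda(\ell)$ has eigenvalues $r^{\pm2}$ and $e^{\pm2i\phi}$, and
$${\rm tr}\,\Pi_\ell=2(r+r^{-1})\cos\phi . \tag{2.1}$$

Three types of exotic structure will appear. Each condition is required for all loops $\ell$.

- **Type I.** There is a spacelike unit vector $e$ with $\Lambda(\ell)e=\alpha(\ell)e$.
- **Type II.** There are orthonormal spacelike vectors $e_1,e_2$ with $\Lambda(\ell)(e_1\wedge e_2)=\alpha(\ell)\,e_1\wedge e_2$.
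- **Type III.** There is an invariant null line $\mathbb Rk$, and $\Lambda(\ell)$ acts on the screen $k^\perp/\mathbb Rk$ as multiplication by $\alpha(\ell)$.

Invariant null lines correspond to invariant lines of Weyl spinors. If $\rho$ acts on such a line by $z$, the screen is rotated by $z/\bar z$. Type III therefore means that $\rho$ has an invariant line with $\bar z=\alpha z$.

In the three cases the holonomy algebra lies, respectively, in
$$\mathfrak{so}(1,2),\qquad \mathfrak{so}(1,1)\oplus\mathfrak{so}(2),\qquad k\wedge TM\cong\mathbb R\ltimes\mathbb R^2 . \tag{2.2}$$
We call a connected open set *generic* if its holonomy algebra is not conjugate into any of these. By the Ambrose–Singer theorem, it suffices that the curvature, as a map on bivectors, have rank at least four at one point. It also suffices that its image contain $\mathfrak{so}(3)$ at one point.

## 3 Dark (ELKO) Spinor Fields and Their Propagators

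We use the second-order action for dark spinors [3], with density $g^{\mu\nu}\nabla_\mu\bar\lambda\nabla_\nu\lambda-V\bar\lambda\lambda$. The dual field $\bar\lambda$ is a section of $S^*$. The smooth real function $V$ includes the mass and any curvature coupling. The field equation is
$$P\lambda:=(\Box+V)\lambda=0,$$
where $\Box$ is the d'Alembertian of the spinor connection. The same formula defines $\mathring P$ on $\mathring S$. Both operators commute with charge conjugation $C$, so the ELKO solutions $C\lambda=\pm\lambda$ span all solutions.

For the rest of this section $M$ is globally hyperbolic. Let $N\subset M\times M$ consist of the pairs of points that coincide or are joined by a null geodesic. It is closed by global hyperbolicity. It has measure zero, being the image of the seven-dimensional set of null vectors.

A *propagator* will mean a Feynman Green function: a kernel $F(x,y):S_y\to S_x$ with
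$$PF=FP=1,\qquad {\rm WF}'(F)\subset{\rm diag}\cup\mathcal C^+ .$$
Here $\mathcal C^+$ consists of the pairs of null covectors in which the first is reached from the second by the geodesic flow at positive parameter. This is the Hadamard condition for time-ordered two-point functions [14]. We impose no positivity or hermiticity, so our non-existence results cover every such choice of state. Propagators are smooth outside $N$. We use three published results.

**(F1)** Propagators exist for a normally hyperbolic operator that is formally self-adjoint for a non-degenerate sesquilinear form [15]. For $P$ we take the Dirac form.

**(F2)** Near the diagonal every propagator has a Hadamard expansion [16]. In particular, outside $N$,
$$F(x,y)=\kappa\,\frac{\Delta^{1/2}(x,y)}{\sigma(x,y)}\,\Pi_{y\to x}+O\big(1+\big|\log|\sigma|\big|\big)$$
locally uniformly. Here $\sigma$ is the world function, $\Delta>0$ is the symmetric van Vleck determinant, $\Pi_{y\to x}$ is transport along the short geodesic, and $\kappa\ne0$ is universal.

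**(F3)** At the covectors tangent to a future-directed null geodesic $\gamma$ from $y$ to $x$, the polarization set of the retarded kernel $G_{\rm ret}$ is spanned by $\Pi_\gamma$ [17, Theorem 1.1]. Hence, for a smooth field of maps $B(x,y):S_x\to S_y$, the distribution ${\rm tr}[G_{\rm ret}B]$ is singular at these covectors whenever ${\rm tr}[\Pi_\gamma B]\neq0$.

The wave front set of a bisolution is invariant under the null geodesic flow in the first variable. Flowing back to negative parameter takes a null point of ${\rm diag}\cup\mathcal C^+$ out of that set. This gives two further facts.

**(F4)** A bisolution with wave front set in ${\rm diag}\cup\mathcal C^+$ is smooth. In particular, two propagators differ by a smooth bisolution.

**(F5)** $F-G_{\rm ret}$ is microlocally smooth at the points of $\mathcal C^+$ with $x$ in the future of $y$.

The Higgs field couples to $\bar\lambda\lambda$. By Wick's theorem, the connected correlators of this composite field are, up to constant factors,
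$$\mathcal G_n(x_1,\dots,x_n)=\sum_{\pi}{\rm tr}\big[F(x_1,x_{\pi(2)})F(x_{\pi(2)},x_{\pi(3)})\cdots F(x_{\pi(n)},x_1)\big], \tag{3.1}$$
summed over the permutations of $2,\dots,n$. We evaluate them only when no two of the points form a pair in $N$, so no renormalization is involved. They are scalar functions, and can be compared with their exotic counterparts $\mathring{\mathcal G}_n$ without identifying $S$ with $\mathring S$.

Finally, $S$ has a parallel symplectic form, for which $P$ is symmetric and $\Pi_c^{\,t}=\Pi_c^{-1}$. Transposition preserves $\mathcal C^+$. Therefore
$$F^s(x,y)=\tfrac12\big(F(x,y)+F(y,x)^t\big)$$
is again a propagator.

## 4 ELKO Dynamics and the Detection of the Exotic Spin Structure

### 4.1 The Klein–Gordon equation

In [1] the two equations are compared by means of $\xi$. This leads to the requirement
$$(\Box\theta+\partial^\mu\theta\,\nabla_\mu+\partial^\mu\theta\,\partial_\mu\theta)\lambda=0$$
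for every dark spinor field. A local solution can vanish at a given point and have arbitrary first derivatives there. Taken literally, the requirement thus gives $d\theta=0$, and leaves no exotic structure. The invariant question allows every pointwise identification of the two fields, and it has non-trivial solutions.

**Theorem 1.** *For any $M$ as in Section 2, compact or not, the following are equivalent.*

*(a) Some bundle isomorphism $T:S\to\mathring S$ over the identity of $M$ takes local solutions of $P\lambda=0$ to solutions of $\mathring P\mathring\lambda=0$.*

*(b) $S$ and $\mathring S$ are isomorphic as bundles with connection.*

*(c) The exotic structure is of type I or II.*

*In that case $T$ can be chosen to commute with $C$, to preserve the Dirac form, and to satisfy $\mathring P=TPT^{-1}$.*

*Proof.* We have
$$\mathring P(T\lambda)=TP\lambda+2g^{\mu\nu}(\nabla_\mu T)\nabla_\nu\lambda+(\Box T)\lambda .$$
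Testing on solutions that vanish at a point shows that (a) implies $\nabla T=0$. Conversely, a parallel isomorphism intertwines the operators. Thus (a) and (b) both amount to the existence of an invertible matrix $T_0$ at the base point with
$$\Pi_\ell\,T_0\,\Pi_\ell^{-1}=\alpha(\ell)\,T_0\quad\text{for all loops }\ell. \tag{4.1}$$

Expand $T_0$ in the Clifford basis. Each component obeys (4.1) separately. The scalar and pseudoscalar parts vanish, because odd loops exist.

Suppose the vector or pseudovector part is non-zero. Its real or imaginary part is then a non-zero vector $e$ with $\Lambda e=\alpha e$. This vector is not causal, since $\Lambda$ preserves time orientation. We obtain type I.

Otherwise $T_0$ is a bivector and preserves chirality. Its first Weyl block $B$ is traceless and invertible, and $\rho B\rho^{-1}=\alpha B$. After rescaling, $B$ is conjugate to ${\rm diag}(i,-i)$. Under the equivariant isomorphism between $\mathfrak{sl}(2,\mathbb C)$ and real bivectors, it corresponds to a multiple of some $e_1\wedge e_2$ with $e_1,e_2$ spacelike and orthonormal. We obtain type II.

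Conversely, (4.1) is solved by
$$T_0=\gamma^5\gamma(e)\quad\text{in type I},\qquad T_0=\gamma(e_1)\gamma(e_2)\quad\text{in type II}.$$
Both commute with $C$, because $C$ anticommutes with $\gamma(v)$ and $\gamma^5$. For the Dirac form, $\gamma(v)$ is self-adjoint and $\gamma^5$ is skew-adjoint, which gives $T_0^*T_0=1$ in both cases. ∎

This possibility is peculiar to second-order dynamics. An isomorphism intertwining the Dirac operators would commute with Clifford multiplication. It would be a parallel scalar, which forces $w=0$.

### 4.2 The Higgs-portal correlators

We now assume no relation between the fields, and compare only their correlators.

**Lemma 1.** *Let $M$ be globally hyperbolic and $U\subset M$ open and connected. Suppose that $\mathcal G_n=\mathring{\mathcal G}_n$ on $U$ for all $n\ge3$. Then, for every path $c$ in $U$ from $x$ to $y$ with $(x,y)\notin N$,*
$${\rm tr}\big[F^s(x,y)\Pi_c\big]={\rm tr}\big[\mathring F^s(x,y)\mathring\Pi_c\big]. \tag{4.2}$$
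*Moreover ${\rm tr}\,\Pi_\ell=0$ for every odd loop $\ell$ in $U$.*

*Proof.* First let $c$ be a chain of $n\geq2$ short null geodesics with vertices $x_0,\dots,x_n$, in which no two non-consecutive vertices form a pair in $N$. Let $y_i\to x_i$ through configurations with no pair in $N$. Multiply $\mathcal G_{n+1}(y_0,\dots,y_n)$ by $\prod_{i=1}^n\sigma(y_{i-1},y_i)$.

In each term of (3.1), factors joining non-consecutive vertices stay bounded. By (F2), factors joining consecutive vertices are $O(1/|\sigma|)$. A term therefore tends to zero unless it uses all $n$ legs. Exactly two terms do so, one for each orientation. The limit is
$$\kappa^n\prod_{i=1}^n\Delta^{1/2}(x_{i-1},x_i)\,\Big({\rm tr}[F(x_0,x_n)\Pi_c]+{\rm tr}[F(x_n,x_0)\Pi_c^{-1}]\Big).$$
The bracket equals $2\,{\rm tr}[F^s(x_0,x_n)\Pi_c]$. The non-zero prefactor is the same for both spin structures. This proves (4.2) for such chains. Lemma A, together with continuity outside $N$, extends it to all paths.

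Now let $c$ be a loop $\ell$ at $x$ followed by a short geodesic to $y$. Multiply (4.2) by $\sigma(x,y)$ and let $y\to x$ outside $N$. By (F2), ${\rm tr}\,\Pi_\ell=\alpha(\ell)\,{\rm tr}\,\Pi_\ell$. ∎

**Theorem 2.** *On a globally hyperbolic spacetime the following are equivalent.*

*(a) There are propagators $F$ and $\mathring F$ with $\mathcal G_n=\mathring{\mathcal G}_n$ for all $n\geq 2$.*

*(b) The Lorentz holonomy of every odd loop has the eigenvalue $-1$.*

*(c) The exotic structure is of type I, II or III.*

*The equivalence of (b) and (c) does not require global hyperbolicity.*

*Proof.* By (2.1), condition (b) says that ${\rm tr}\,\Pi_\ell=0$ on odd loops. Lemma 1 therefore gives (a)⇒(b).

Assume (b), and suppose first that $\rho$ is irreducible. Then $\rho\oplus\bar\rho$ and $\alpha(\rho\oplus\bar\rho)$ are semisimple representations with the same character, so they are isomorphic. Theorem 1 gives type I or II.

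If $\rho$ is reducible, let it act by $z$ on an invariant line. By (2.1), $z$ is imaginary on odd loops. An even loop is a product of two odd ones, so $z$ is real on it. Hence $\bar z=\alpha z$, which is type III.

The implication (c)⇒(b) is immediate in types I and III. In type II an odd loop acts on the invariant plane as a reflection.

For (c)⇒(a), take $\mathring F=TFT^{-1}$ in types I and II. In type III, let $K\subset S$ be the parallel subbundle spanned by the invariant Weyl line and its conjugate. Its holonomy is $z\oplus\bar z$, and that of $S/K$ is $z^{-1}\oplus\bar z^{-1}$. Multiplication by $\alpha$ exchanges the two summands in each. Thus
$$K\otimes L\cong K,\qquad (S/K)\otimes L\cong S/K$$
as bundles with connection. Lemma B supplies block triangular propagators with the same diagonal blocks. The traces in (3.1) depend only on those blocks. ∎

We call an exotic structure *invisible* if it satisfies these conditions.

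### 4.3 Constraints on the metric and on the topology

Theorem 2 separates the geometric constraint from the topological one. It also settles the suggestion in [1] that torsion might cancel the constraints.

**Theorem 3.** *Let $(M,g)$ be globally hyperbolic.*

*(i) If an exotic structure is invisible, the curvature of $\nabla$ has rank at most three everywhere.*

*(ii) There is a metric connection making the exotic structure $w$ invisible if and only if $w\smile w\smile w=0$ in $H^3(M,\mathbb Z_2)$.*

*(iii) For fixed $\nabla$, the invisible classes together with $0$ form a group of order $1$, $2$ or $4$.*

*Proof.* (i) The algebras (2.2) have dimension at most three.

(ii) We have $M\cong\mathbb R\times\Sigma$ with $\Sigma$ an orientable three-manifold, so $T\Sigma$ and $TM$ are trivial. In each of the three types,
$$TM\cong\underline{\mathbb R}\oplus L\oplus W$$
with $W$ of rank two. In type I, split a timelike line off $e^\perp$. In type II, split it off the Lorentzian plane; the remaining line is $L$ because $M$ is orientable. In type III, $TM\cong\underline{\mathbb R}^2\oplus L\oplus L$. The total Stiefel–Whitney class of $W$ is then $(1+w)^{-1}=1+w+w^2+w^3$. Since $W$ has rank two, $w^3=0$.

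Conversely, let $w^3=0$. The only obstruction to a nowhere vanishing section of $T\Sigma\otimes L\cong L^{\oplus3}$ is its Euler class in $H^3(\Sigma,\mathbb Z_\alpha)$, with coefficients twisted by $\alpha$. This group vanishes if $\Sigma$ is non-compact. If $\Sigma$ is compact, Poincaré duality identifies it with $H_0(\Sigma,\mathbb Z_\alpha)=\mathbb Z_2$, and reduction modulo two is injective. The Euler class reduces to $w^3$, so it vanishes.

Hence $TM$ contains a spacelike line bundle isomorphic to $L$. Project the Levi-Civita connection onto this line and onto its orthogonal complement. The direct sum of the two projections is a metric connection of type I.

(iii) The condition $\alpha\,{\rm tr}\,\Pi={\rm tr}\,\Pi$ defines a group $A$ of sign characters. If $\rho$ is reducible, the proof of Theorem 2 shows that the only possible non-trivial element is $z/\bar z$.

Let $\rho$ be irreducible. Each $\alpha\in A$ satisfies $\alpha\rho\cong\rho$ or $\alpha\rho\cong\bar\rho$. Those of the first kind form a subgroup $A_0$ of index at most two. Each $\alpha\in A_0$ gives a non-zero $2\times2$ matrix $B_\alpha$ with $\rho B_\alpha\rho^{-1}=\alpha B_\alpha$. These matrices are linearly independent, so $|A_0|\le4$.

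If $|A_0|=4$, they span all matrices. Then every $\rho(\ell)^2$ is central, so ${\rm tr}\,\rho$ takes values in $\{0,\pm2\}$. Consequently $\bar\rho\cong\rho$ and $A=A_0$. In all cases $|A|\le4$. ∎

On $\mathbb R\times\mathbb{RP}^3$ we have $w^3\ne0$, so no globally hyperbolic metric and no torsion can hide the exotic structure. The classes considered in [1] lift to integral classes and satisfy $w^2=0$. A suitable torsion therefore hides any one of them on a globally hyperbolic spacetime.

Now let $\nabla$ be the Levi-Civita connection. By the local de Rham–Wu decomposition, type I is locally the product of a line and a three-dimensional spacetime, and type II is locally a product of two surfaces. Type III has a recurrent null vector and a flat screen, so it is a pr-wave in the sense of Leistner [18].

In a Friedmann–Lemaître–Robertson–Walker (FLRW) universe, the curvature on spatial planes is proportional to the total energy density. Wherever that density is non-zero, the image of the curvature contains $\mathfrak{so}(3)$. Such a universe has no invisible exotic structure.

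All three types occur.

**Type I.** Let $\Sigma$ be the flat Hantzsche–Wendt manifold and $M=\mathbb R\times\Sigma$. Its holonomy group consists of the diagonal sign matrices of determinant one. The three coordinate axes give three distinct classes of type I. The bound in Theorem 3(iii) is therefore attained.

**Type II.** Take the Nariai metric $dt^2-\cosh^2t\,d\varphi^2-g_{S^2}$ on $\mathbb R\times S^1\times S^2$, and divide by $(\varphi,p)\mapsto(-\varphi,-p)$. The area bivector of the sphere changes sign, so the class of this double cover is of type II. The quotient has first Betti number zero, so this class admits no phase $\xi$.

**Type III.** Take
$$g=dt^2-dx^2-dy^2-dz^2+\tfrac14e^{-x^2-y^2}(dt-dz)^2,\qquad (t,x,y,z)\sim(t,-x,-y,z+1).$$
The function $t$ is temporal and causal curves have coordinate speed at most $\sqrt3$, so the quotient is globally hyperbolic. The null vector $k=\partial_t+\partial_z$ is parallel, and the generator of the fundamental group acts on the screen by $-1$. The profile has non-degenerate Hessian at $x=y=0$, so the holonomy contains all null rotations about $k$. These fix no spacelike vector and no unit spacelike bivector, which excludes types I and II. Here the correlators can agree although no pointwise field redefinition exists.

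### 4.4 Detection from a laboratory

An observer has access only to a region $U$, for example a thin tube around a world line. Its causal hull is $O=I^+(U)\cap I^-(U)$.

**Theorem 4.** *Let $M$ be globally hyperbolic and $U\subset M$ open and connected.*

*(i) If $w|_O=0$, then for every compact $U_0\subset U$ there are propagators on $M$ whose standard and exotic correlators agree on $U_0$.*

*(ii) If $w|_O\neq0$ and $U$ is generic, then for every pair of propagators some correlator differs on $U$.*

Nothing is assumed about the curvature outside $U$. The set $U$ may be contractible.

*Proof.* (i) Trivialize $L$ over $O$. This set is causally convex, hence globally hyperbolic, and any $F$ and $\mathring F$ restrict to propagators on it. By (F4), $D=F-\mathring F$ is a smooth bisolution on $O\times O$.

Put $E=G_{\rm ret}-G_{\rm adv}$. Let $\chi$ rise from $0$ to $1$ between two Cauchy surfaces of $O$. Every smooth solution on $O$ satisfies $u=E[P,\chi]u$ [19]. Its values near $U_0$ depend only on the source $[P,\chi]u$ in a compact subset of $O$. Apply this formula in both variables and cut off the sources. We get $D=EZE$ near $U_0\times U_0$, with $Z$ smooth and compactly supported in $O\times O$. Then $F-EZE$ is a propagator on $M$ that equals $\mathring F$ near $U_0\times U_0$.

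(ii) Suppose all correlators agree on $U$. If $w|_U\ne0$, Lemma 1 and the implication (b)⇒(c) of Theorem 2 show that $U$ is not generic. So assume $w|_U=0$. Let $\hat M$ be the double cover defined by $w$, with deck transformation $\tau$, and let $U_\pm$ be the two lifts of $U$. The cover is globally hyperbolic.

*Step 1: a light ray between the two lifts.* Some timelike curve joins $U_-$ to $U_+$. Otherwise the hulls of $U_\pm$ would be disjoint and would cover the preimage of $O$, giving $w|_O=0$. By applying $\tau$ we may take this curve to be future-directed.

The set of pairs $(x,y)\in U_+\times U_-$ with $x\in J^+(y)$ is thus closed and non-empty. It contains no pair $(x,\tau x)$, since that would produce a closed causal curve. As $U_+\times U_-$ is connected, this set has a boundary point. Such a pair is joined by an achronal null geodesic $\gamma$.

Shorten $\gamma$ slightly at both ends. Its new endpoints $y_0\in U_-$ and $x_0\in U_+$ are not conjugate along it and are joined by no other null geodesic [20, Chapter 10]. The inverse function theorem, together with compactness of the null geodesics between compact sets, now applies. It shows that the null-related pairs of $\hat M$ form a smooth hypersurface $\{f=0\}$ near $(x_0,y_0)$.

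*Step 2: the propagator on the cover.* Even and odd spinor fields on $\hat M$ are the sections of $S$ and $\mathring S$. Thus $\hat F=F^s\oplus\mathring F^s$ is a Green function on $\hat M$. It is a propagator there. Indeed, a $\tau$-invariant propagator on $\hat M$ exists by averaging. It splits into two propagators on $M$, which differ from $F^s$ and $\mathring F^s$ by smooth kernels, by (F4).

Using $U_+$ to trivialize $L$ over $U$, we have
$$\hat F=\tfrac12\big(F^s-\mathring F^s\big)\quad\text{on }U_+\times U_- .$$
Choose any path $c$ in $U$ from the projection of $x_0$ to that of $y_0$, and extend it to a smooth family $c(x,y)$. Put
$$u(x,y)={\rm tr}\big[\hat F(x,y)\,\Pi_{c(x,y)}\big].$$
By (4.2), $u$ vanishes on a dense open set. It is smooth away from $\{f=0\}$, so it is supported on that hypersurface. Its wave front set contains at most one of the two conormal directions.

*Step 3: $u$ vanishes.* In local coordinates $(f,v)$, write $u=\sum_{j\le J}u_j(v)\,\delta^{(j)}(f)$. The distribution $f^Ju$ is a non-zero multiple of $u_J(v)\delta(f)$, and its wave front set also omits one conormal direction. After localization in $v$, its Fourier transform is independent of the variable dual to $f$. It also decays as that variable tends to infinity in the omitted direction. It is therefore zero. By descending induction, $u=0$ near $(x_0,y_0)$.

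*Step 4: the holonomy of $U$.* By (F5) and (F3), the vanishing of $u$ gives ${\rm tr}[\Pi_\gamma\Pi_c]=0$. This holds for every choice of $c$. Let $h$ be the Weyl holonomy of the loop formed by the projection of $\gamma$ and one such path. Then ${\rm Re}\,{\rm tr}(ah)=0$ for every $a$ in the Weyl holonomy group of $U$. By Lemma C, $U$ is not generic, a contradiction. ∎

As an application, take a torsion-free FLRW universe in conformal time $\eta$, with complete spatial sections. Let $U=(\eta_1,\eta_2)\times B$ for a small ball $B$, and suppose the total energy density is non-zero somewhere in $U$. The laboratory distinguishes the spin structures, for all choices of propagators, exactly when some path from $B$ to $B$ closes within $B$ to an odd loop and has comoving length less than $\eta_2-\eta_1$.

## 5 Concluding Remarks and Outlook

The proposal of [1] that dark spinors probe both metric and topology now has an exact form. The two field equations are equivalent in types I and II, and the Higgs-portal correlators can agree in types I, II and III. On every other globally hyperbolic spacetime, no choice of Hadamard propagators conceals the exotic structure. Torsion can remove the constraint on the metric precisely when $w^3=0$. For a generic laboratory, detection is decided by its causal hull.

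These results concern a fixed background and the correlators of the free field. They do not estimate the size of the signal, and the propagators constructed in type III are not claimed to have any positivity property. We also leave open the detection problem for a non-generic laboratory, such as a flat region of a curved spacetime. Correlators of the energy-momentum tensor, which involve the variation of the spin connection, may distinguish structures that the Higgs field cannot.

## Appendix A: Null Chains

**Lemma A.** *Let $M$ be globally hyperbolic and let $c$ be a piecewise smooth path in an open set $U$. There are chains in $U$ of at least two arbitrarily short null geodesics, with no pair of non-consecutive vertices in $N$, whose endpoints and parallel transports in $S$ and $\mathring S$ converge to those of $c$.*

*Proof.* Choose a frame of null vector fields $k_1,\dots,k_4$, which exists because $M$ is parallelizable. From a point $p$, follow successively the four geodesics with initial velocities $s_1k_1,\dots,s_4k_4$. The endpoint has invertible differential with respect to $s$ at $s=0$. Hence points at auxiliary Riemannian distance $O(\delta)$ are joined by such a chain of length $O(\delta)$, uniformly on compact sets.

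Cut $c$ into $O(1/\delta)$ pieces of length $O(\delta)$ and replace each by such a chain. The transport changes by $O(\delta^2)$ on each piece, and so by $O(\delta)$ in total. After an arbitrarily small change of the parameters $s_a$, all legs are non-zero. Consecutive legs are not collinear, since they are close to different frame directions.

Nearby chains are the solutions of $\sigma_l:=\sigma(x_{l-1},x_l)=0$, for $1\le l\le n$. Fix non-consecutive indices $i,j$, and suppose $\sum_l b_l\,d\sigma_l$ vanishes in all variables other than $x_i,x_j$. At any other vertex, the adjacent legs contribute linearly independent covectors, so their coefficients vanish. Every leg has such a vertex, so all $b_l=0$.

The chains therefore form a manifold on which the projection to $(x_i,x_j)$ is a submersion. The preimage of $N$ has measure zero. A further arbitrarily small perturbation avoids these finitely many preimages. ∎

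## Appendix B: Triangular Propagators and Holonomy Groups

**Lemma B.** *Let $M$ be globally hyperbolic, $K\subset S$ a parallel subbundle, and $Q=S/K$. Suppose $K\otimes L\cong K$ and $Q\otimes L\cong Q$ as bundles with connection. Then there are propagators $F$ and $\mathring F$ that preserve $K$ and $K\otimes L$ respectively, and induce the same kernels on $K$ and on $Q$ under these isomorphisms.*

*Proof.* Solving the Cauchy problem in each variable [19] identifies smooth bisolutions with their Cauchy data on $\Sigma\times\Sigma$. The data are the kernel and its covariant normal derivatives in either or both variables. Since $K$ is parallel, this identification commutes with restriction to $K$ and with projection to $Q$.

Start with any propagator $F$. Its block from $K$ to $Q$ is a bisolution, so it is smooth by (F4). Lift the Cauchy data of this block to $S$, and subtract the resulting smooth bisolution from $F$. The block now vanishes. Thus $F$ preserves $K$ and induces propagators $F_K$ and $F_Q$. Do the same for $\mathring F$.

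Under the given isomorphisms, $F_K-\mathring F_K$ and $F_Q-\mathring F_Q$ are smooth bisolutions, again by (F4). Choose triangular Cauchy data on $\mathring S$ whose diagonal blocks are the data of these two differences. By uniqueness, the resulting smooth bisolution is triangular and has the two differences as its diagonal blocks. Add it to $\mathring F$. ∎

**Lemma C.** *Let $H\subset{\rm SL}(2,\mathbb C)$ be a subgroup. Suppose some $h\in{\rm SL}(2,\mathbb C)$ satisfies ${\rm Re}\,{\rm tr}(ah)=0$ for all $a\in H$. Then $H$ is conjugate into ${\rm SL}(2,\mathbb R)$, into the diagonal group, or into the triangular group with real diagonal. These groups have the Lie algebras (2.2).*

*Proof.* Let $\mathcal A$ be the real span of $H$. It is a real algebra, annihilated by $h$ under the non-degenerate pairing ${\rm Re}\,{\rm tr}$.

If $H$ is irreducible, Burnside's theorem gives $\mathcal A+i\mathcal A={\rm M}(2,\mathbb C)$. The intersection $\mathcal A\cap i\mathcal A$ is a proper ideal of this algebra, hence zero. So $\mathcal A$ is conjugate to ${\rm M}(2,\mathbb R)$ or to the quaternions, and its annihilator is $i\mathcal A$. The quaternions are excluded, since $\det(iq)\le0$ for a quaternion $q$, whereas $\det h=1$.

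Otherwise take $H$ upper triangular, with first diagonal entry $z(a)$. If $z$ is always real, we are done. Suppose some $z(a)$ is not real. If $H$ is abelian, it is diagonalizable, because that element has distinct eigenvalues.

If $H$ is not abelian, it contains a commutator $1+X$ with $X\ne0$ strictly upper triangular. Both $X$ and $aX=z(a)X$ lie in $\mathcal A$, so $\mathbb CX\subset\mathcal A$. This gives ${\rm tr}(Xh)=0$, so $h$ is upper triangular. The hypothesis now says that $z(a)h_{11}$ is imaginary for every $a\in H$, including $a=1$. Then every $z(a)$ is real, a contradiction. ∎
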